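\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\height{ht}
\DeclareMathOperator\val{val}
\newcommand\CC{\mathbb C}
\newcommand\OO{\mathscr O}
\newcommand\KK{\mathscr K}
\newcommand\GG{\mathscr G}
\newcommand\ZZ{\mathscr Z}
\newcommand\SL{\mathbf{SL}}
\newcommand\LS{{\mathrm{LS}}}
\newcommand\fund{{\mathrm{fund}}}
\newcommand\aff{{\mathrm{aff}}}

\begin{document}
\title{Short proofs of two theorems on the crystal\\
of Mirkovi\'c-Vilonen cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a complex connected reductive group. Baumann and Gaussent
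proved two theorems about the Mirkovi\'c-Vilonen cycles in its affine
Grassmannian: the string parameter of a cycle provides explicit
coordinates on a dense open subset of it, and the map of Gaussent and
Littelmann from LS galleries to cycles is an isomorphism of crystals.
We give short proofs of both. The first is read off from a semidirect
product decomposition in the big cell. The second rests on the fact
that, once closures are taken, a negative simple root subgroup commutes
with the stabilizers from which the cycle of a gallery is built.
This argument needs no coordinates on the cells, and it also yields the
bijectivity of the map.
\end{abstract}

\section{Introduction}
Let $G$ be a complex connected reductive group with affine Grassmannian
$\GG$, and let $\lambda$ be a dominant coweight. Mirkovi\'c and Vilonen
\cite{MV} single out a finite set $\ZZ(\lambda)$ of subvarieties of
$\GG$, the MV cycles, whose classes form a basis of the irreducible
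representation of highest weight $\lambda$ of the Langlands dual group.
Braverman and Gaitsgory \cite{BrGa} turn $\ZZ(\lambda)$ into a crystal.
With Finkelberg \cite{BFG}, they do the same for the larger set $\ZZ$
of cycles studied by Anderson \cite{An}, and thereby attach a cycle to
each element of the crystal $\mathbf B(-\infty)$. In another direction,
Gaussent and Littelmann \cite{GL} attach a cycle $Z(\delta)$ to each
LS gallery $\delta$.

Baumann and Gaussent \cite{BaGa} establish two main results about these
constructions. Their Theorem~15 parametrizes a dense open subset of the
cycle attached to $b\in\mathbf B(-\infty)$ in terms of the string
parameter of $b$; it is a companion to Kamnitzer's description by
Lusztig parameters \cite{Kam}. Their Theorem~25 states that
$\delta\mapsto Z(\delta)$ is an isomorphism of crystals. We reprove both
in full generality, as Theorems~\ref{th:String} and~\ref{th:Comp} below.
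The second has since been used by Torres \cite{To} and extended to
paths and tensor products by Baumann, Gaussent and Littelmann
\cite[Section~4]{BGL}. Recently Wang \cite{Wa} has carried the crystal
of LS galleries over to Haines' alcove walks.

In \cite{BaGa}, the first theorem is derived from a fiber bundle over
the affine Grassmannian of a Levi subgroup, a count of dimensions, and
a computation with charts in rank one. We keep the induction on the
length of the string, but obtain its step from the factorization of a
unipotent group (Lemma~\ref{le:Product}). The parametrization is then
visibly an isomorphism of varieties onto its image.

The proof of the second theorem changes more. In \cite{BaGa}, a crystal
operator is recognized by four conditions. The hard one is the inclusion
$Z(\delta)\subseteq Z(e_\alpha\delta)$, which is proved by moving root
subgroup elements through the coordinates of a cell, in a three-part
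induction that keeps track of genericity conditions. To our knowledge,
the argument of \cite{BGL} follows the same pattern. We work instead
with whole groups acting on closed sets. The cycle $Z(\delta)$ is the
closure of $U_{a_0}\cdots U_{a_{p+1}}[t^\nu]$, where the $U_a$ are the
stabilizers of the faces of $\delta$. A suitable subgroup of the root
subgroup of $-\alpha$ commutes with these factors up to closure
(Lemma~\ref{le:Commute}). A few lines then give, for $\alpha=\alpha_i$,
\begin{equation}
\label{eq:Main}
Z(e_\alpha\delta)=
\overline{y_i\bigl(t^{\varepsilon_i(\delta)-1}\OO\bigr)\,Z(\delta)}.
\end{equation}
This equality is compared directly with the definition of Braverman
and Gaitsgory. It also shows that $Z(\delta)$ is an MV cycle, and the
bijectivity of $Z$ follows formally.

Several ingredients come from earlier work. The description of a cell by
stabilizers goes back to \cite{GL} and \cite{BaGa}, and appears in the
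form we use in \cite{GLN,To}. The analogue of \eqref{eq:Main} for the
operator $\tilde e_i$ is Proposition~14 of \cite{BaGa}, and the use of
lifts of two adjacent affine reflections is taken from the proof of
their Proposition~28. Lemma~\ref{le:LS} is due to Gaussent and
Littelmann. None of these results is assumed here. What we quote is
standard material on $\GG$ and on parahoric subgroups, together with the
definitions and basic properties of the crystals that enter the
statements.

Section~\ref{se:Prelim} collects this material.
Section~\ref{se:String} deals with string parameters and
Section~\ref{se:Gal} with galleries. These two sections are independent
of each other.

\section{Preliminaries}
\label{se:Prelim}
Section~\ref{ss:Group} sets up the notation for $G$, which is mostly
that of \cite{BaGa}. Section~\ref{ss:Grass} lists what we need about
$\GG$, and Section~\ref{ss:Crys} recalls the two crystals of MV cycles.

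\subsection{Root subgroups}
\label{ss:Group}
Fix opposite Borel subgroups $B^\pm=TU^\pm$ of $G$. We write $\Lambda$
for the cocharacter lattice of $T$, $\Phi_+$ for the set of positive
roots, $(\alpha_i)_{i\in I}$ for the simple roots, $W$ for the Weyl group
and $w_0$ for its longest element. The height of
$\sum n_i\alpha_i^\vee$ is $\height(\sum n_i\alpha_i^\vee)=\sum n_i$.
Each root $\beta$ has a one-parameter subgroup $x_\beta$. We normalize
$x_i=x_{\alpha_i}$ and $y_i=x_{-\alpha_i}$ so that they come from the
elementary matrices under a homomorphism $\SL_2\to G$, and let
$\overline{s_i}$ be the image of
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Multiplying matrices gives, over any extension field of $\CC$,
\begin{gather}
x_i(f)\,y_i(g)=y_i(g/u)\,x_i(fu)\,u^{\alpha_i^\vee},\qquad
y_i(g)\,x_i(f)=x_i(f/u)\,y_i(gu)\,u^{-\alpha_i^\vee},
\label{eq:Swap}\\
x_i(f)\,y_i(-1/f)\,x_i(f)=f^{\alpha_i^\vee}\,\overline{s_i},
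\label{eq:Refl}
\end{gather}
where $u=1+fg\neq0$ in \eqref{eq:Swap} and $f\neq0$ in \eqref{eq:Refl}.

Let $M_i$ be the subgroup generated by $T$, $x_i(\CC)$ and $y_i(\CC)$.
Let $R_i$ be the unipotent radical of the parabolic subgroup $M_iB^+$;
its roots are the positive roots other than $\alpha_i$. Then
$$U^+=x_i(\CC)\ltimes R_i,\qquad
U^i:=\overline{s_i}\,U^+\,\overline{s_i}^{-1}=y_i(\CC)\ltimes R_i.$$

\subsection{The affine Grassmannian}
\label{ss:Grass}
Put $\OO=\CC[[t]]$, $\KK=\CC((t))$ and $\GG=G(\KK)/G(\OO)$, and write
$[g]$ for the class of $g$. We regard $\GG$ as a reduced ind-variety;
subvarieties are finite dimensional. Since $G(\KK)$ acts by
automorphisms, $\overline{H\overline V}=\overline{HV}$ for all subsets
$H\subseteq G(\KK)$ and $V\subseteq\GG$. The groups $M_i(\OO)$, and the
groups $U_a$ of Section~\ref{ss:Stab}, are connected pro-algebraic
groups, and $\GG$ is exhausted by subvarieties on which they act through
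algebraic quotients. We use three further standard facts.

\medskip\noindent\emph{Semi-infinite orbits} \cite[Section~3]{MV}.
Each of the families
$$S_\mu^+=U^+(\KK)[t^\mu],\qquad S_\mu^-=U^-(\KK)[t^\mu],\qquad
S_\mu^i=U^i(\KK)[t^\mu]\qquad(\mu\in\Lambda)$$
is a partition of $\GG$ into locally closed subsets, and a subvariety
meets only finitely many of them. An irreducible subvariety $Z$
therefore meets exactly one member of each family in a dense open
subset. We denote the three indices by $\mu_+(Z)$, $\mu_-(Z)$ and
$\rho_i(Z)$. Thus $\rho_i(Z)=s_i\,\mu_+(\overline{s_i}^{-1}Z)$.

\medskip\noindent\emph{The big cell} \cite[Section~2.3]{Zhu}.
For a closed subgroup $H\subseteq G$, let $H_-$ be the kernel of the map
$H(\CC[t^{-1}])\to H$ that sets $t^{-1}=0$. Then $g\mapsto[g]$ is an open
embedding of $G_-$ into $\GG$. If $H$ is unipotent, the decomposition
$\KK=t^{-1}\CC[t^{-1}]\oplus\OO$ and an induction along a central series
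give $H(\KK)=H_-\,H(\OO)$ (compare \cite[Lemma~4.1]{Ba}). If moreover
$T$ normalizes $H$, we obtain for each $\rho\in\Lambda$ an isomorphism
of ind-varieties
\begin{equation}
\label{eq:BigCell}
H_-\xrightarrow{\ \simeq\ }H(\KK)[t^\rho],\qquad g\mapsto[t^\rho g].
\end{equation}

\noindent\emph{Dimensions} \cite[Theorem~3.2 and its proof]{MV}.
For $\lambda$ dominant, put $\GG_\lambda=G(\OO)[t^\lambda]$. The subset
$U^+(\OO)[t^\lambda]$ is dense in $\GG_\lambda$, and
$\overline{\GG_\lambda}$ is the union of the $\GG_\kappa$ with $\kappa$
dominant and $\kappa\leqslant\lambda$. The intersection
$S_\nu^+\cap\GG_\lambda$ is empty or of pure dimension
$\height(\nu-w_0\lambda)$.

\subsection{Crystals of MV cycles}
\label{ss:Crys}
Let $\ZZ$ be the set of closures of irreducible components of the
varieties $S_\mu^+\cap S_\nu^-$, for $\mu,\nu\in\Lambda$. Put
$F^i_\rho=R_i(\KK)[t^\rho]$, and for $Z\in\ZZ$ put
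$$Z^i=\overline{Z\cap S^-_{\mu_-(Z)}\cap F^i_{\rho_i(Z)}}.$$
The crystal structure of \cite[Section~13]{BFG}, in the form given in
\cite[Section~4.1]{BaGa}, is defined as follows. One sets
$$\wt(Z)=\mu_+(Z),\qquad
\mu_+(Z)-\rho_i(Z)=\varphi_i(Z)\,\alpha_i^\vee.$$
The operators $\tilde e_i$ and $\tilde f_i$ change $\mu_+(Z)$ by
$\pm\alpha_i^\vee$ and leave $Z^i$ unchanged, except that
$\tilde f_iZ=0$ when $\varphi_i(Z)=0$. Braverman, Finkelberg and
Gaitsgory construct an isomorphism of crystals $\Xi$ from
$\bigoplus_{\nu\in\Lambda}\mathbf T_\nu\otimes\mathbf B(-\infty)$ onto
$\ZZ$. In particular, the map $b\mapsto\Xi(t_0\otimes b)$ preserves
$\wt$, $\varphi_i$ and $\tilde f_i$, and it sends the lowest element $1$
of $\mathbf B(-\infty)$ to the point $[t^0]$.

Now let $\lambda$ be dominant. Let $\ZZ(\lambda)_\nu$ be the set of
closures of irreducible components of $S_\nu^+\cap\GG_\lambda$, called
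cycles of weight $\nu$, and let $\ZZ(\lambda)$ be the union of these
sets. We recall the crystal structure of
\cite[Proposition~3.1 and Section~3.3]{BrGa}. Let $r_i$ be the map from
$\GG$ to the affine Grassmannian of $M_i$ given by $r_i([ng])=[g]$ for
$n\in R_i(\KK)$ and $g\in M_i(\KK)$. A cycle $Z\in\ZZ(\lambda)_\nu$
determines an $M_i(\OO)$-orbit $\Omega$, an irreducible component $D$ of
$r_i^{-1}(\Omega)\cap\GG_\lambda$, and an MV cycle $E\subseteq\Omega$
for $M_i$, such that $D\cap r_i^{-1}(E)$ is dense in $Z$. The pair
$(D,\nu)$ determines $Z$. By definition, $\tilde e_iZ$ and $\tilde f_iZ$
are the cycles with the same $D$ and with weights $\nu\pm\alpha_i^\vee$,
or $0$ if there is no such cycle. By \cite[Theorem~3.1]{BrGa}, this
crystal is normal, meaning that $\varepsilon_i$ and $\varphi_i$ count how
many times $\tilde e_i$ and $\tilde f_i$ can be applied, and it is
generated from $\overline{\GG_\lambda}$ by the $\tilde f_i$.

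The connected group $M_i(\OO)$ stabilizes $D$ and is transitive on
$\Omega$, so $M_i(\OO)\bigl(D\cap r_i^{-1}(E)\bigr)=D$. Hence
$\overline D=\overline{M_i(\OO)Z}$. The sets $r_i^{-1}(\Omega)$ are
disjoint and locally closed, so $\overline D$ determines $D$. The
definition can therefore be restated as follows: for
$Z\in\ZZ(\lambda)_\nu$ and $Z'\in\ZZ(\lambda)_{\nu+\alpha_i^\vee}$,
\begin{equation}
\label{eq:DefBG}
Z'=\tilde e_iZ\quad\Longleftrightarrow\quad
\overline{M_i(\OO)Z'}=\overline{M_i(\OO)Z}.
\end{equation}

\section{MV cycles and string parameters}
\label{se:String}
In Section~\ref{ss:Product} we split the orbit $S^i_\rho$ as a product
and observe that MV cycles split with it. In Section~\ref{ss:Chart} we
iterate this splitting along a string.

\subsection{A product decomposition}
\label{ss:Product}
Put $\CC[t^{-1}]^+=t^{-1}\CC[t^{-1}]$. For $c\in\mathbb N$, let
$\CC[t^{-1}]^*_c$ be the set of its elements with a pole of order exactly
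$c$, with the convention $\CC[t^{-1}]^*_0=\{0\}$. These sets partition
$\CC[t^{-1}]^+$. Each is an irreducible variety whose closure
contains~$0$.

\begin{lemma}
\label{le:Product}
Let $i\in I$ and $\rho\in\Lambda$. The set $F^i_\rho$ is closed in
$S^+_\rho$, and
$$\theta:\CC[t^{-1}]^+\times F^i_\rho\to S^i_\rho,\qquad
(p,z)\mapsto y_i\bigl(pt^{-\langle\alpha_i,\rho\rangle}\bigr)z$$
is an isomorphism. Moreover $\theta(p,z)\in S^-_\nu$ if and only if
$z\in S_\nu^-$, and $\theta(p,z)\in S^+_{\rho+c\alpha_i^\vee}$ if and
only if $p\in\CC[t^{-1}]^*_c$.
\end{lemma}
\begin{proof}
We have $\theta(p,[t^\rho n])=[t^\rho y_i(p)n]$. By \eqref{eq:BigCell},
the first two assertions just say that $R_i$ is closed in $U^+$ and that
$U^i=y_i(\CC)\ltimes R_i$. The third holds because
$y_i(\KK)\subseteq U^-(\KK)$. For the last, note that $y_i(p)$
normalizes $R_i(\KK)\subseteq U^+(\KK)$, so $\theta(p,z)$ lies in the
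$U^+(\KK)$-orbit of $[t^\rho y_i(p)]$. If $p=0$, this orbit is
$S_\rho^+$. If $p$ has a pole of order $c>0$, then \eqref{eq:Refl} gives
$[y_i(p)]=x_i(1/p)[t^{c\alpha_i^\vee}]$, and the orbit is
$S^+_{\rho+c\alpha_i^\vee}$.
\end{proof}

\begin{proposition}
\label{pr:Step}
Let $Z\in\ZZ$ and $i\in I$. Put $\mu=\mu_+(Z)$, $\nu=\mu_-(Z)$,
$\rho=\rho_i(Z)$, $c=\varphi_i(Z)$ and $Z'=\tilde f_i^cZ$. Then
$\mu_+(Z')=\rho$, $\mu_-(Z')=\nu$, and $\theta$ restricts to an
isomorphism
$$\CC[t^{-1}]^*_c\times\bigl(Z'\cap S^+_\rho\cap S^-_\nu\bigr)
\xrightarrow{\ \simeq\ }Z^\circ:=Z\cap S^+_\mu\cap S^-_\nu\cap S^i_\rho.$$
\end{proposition}
\begin{proof}
The set $Z^\circ$ is open and dense in $Z$, and $Z$ is an irreducible
component of $\overline{S^+_\mu\cap S^-_\nu}$. So $Z^\circ$ is an
irreducible component of $S^+_\mu\cap S^-_\nu\cap S^i_\rho$.
Lemma~\ref{le:Product} identifies this intersection with
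$\CC[t^{-1}]^*_c\times(F^i_\rho\cap S^-_\nu)$. Hence
$$Z^\circ=\theta\bigl(\CC[t^{-1}]^*_c\times C\bigr)$$
for an irreducible component $C$ of $F^i_\rho\cap S^-_\nu$. Taking
closures in $S^i_\rho\cap S_\nu^-$ and then setting $p=0$, we find
$Z\cap S_\nu^-\cap F^i_\rho=C$, whence $Z^i=\overline C$.

In the case $c=0$ we have $Z^\circ=C$, and so $Z^i=Z$. This case applies
to $Z'$, and therefore $Z'=(Z')^i=Z^i=\overline C$. Since $C$ is a closed
subset of $S^+_\rho\cap S^-_\nu$, we get $\mu_+(Z')=\rho$,
$\mu_-(Z')=\nu$ and $Z'\cap S^+_\rho\cap S^-_\nu=C$.
\end{proof}

\subsection{The chart attached to a string parameter}
\label{ss:Chart}
Let $\mathbf i=(i_1,\ldots,i_l)\in I^l$ and $b\in\mathbf B(-\infty)$.
Define $b_0=b$, then $c_j=\varphi_{i_j}(b_{j-1})$ and
$b_j=\tilde f_{i_j}^{c_j}b_{j-1}$. Let $\mathbf B(-\infty)_{\mathbf i}$
be the set of those $b$ for which $b_l=1$; for such $b$, the tuple
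$(c_1,\ldots,c_l)$ is the string parameter of $b$ in the direction
$\mathbf i$. By \cite{Kas}, $\mathbf B(-\infty)_{\mathbf i}$ is also the
set of all elements $\tilde e_{i_1}^{k_1}\cdots\tilde e_{i_l}^{k_l}1$,
and it is the whole crystal when $\mathbf i$ is a reduced word for $w_0$.

\begin{theorem}
\label{th:String}
Let $b\in\mathbf B(-\infty)_{\mathbf i}$ have string parameter
$(c_1,\ldots,c_l)$, let $Z=\Xi(t_0\otimes b)$, and put
$e_j=-\sum_{k>j}c_k\langle\alpha_{i_j},\alpha_{i_k}^\vee\rangle$. Then
$$\Psi:(p_1,\ldots,p_l)\mapsto
\bigl[y_{i_1}(p_1t^{e_1})\cdots y_{i_l}(p_lt^{e_l})\bigr]$$
is an isomorphism from
$\CC[t^{-1}]^*_{c_1}\times\cdots\times\CC[t^{-1}]^*_{c_l}$ onto a dense
open subvariety of $Z\cap S^+_{\mu_+(Z)}\cap S^-_{\mu_-(Z)}$.
\end{theorem}
\begin{proof}
For $l=0$, the cycle $Z$ is the point $[t^0]$. For $l>0$, apply
Proposition~\ref{pr:Step} with $i=i_1$. Then $c=c_1$,
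$Z'=\Xi(t_0\otimes b_1)$ and
$\rho=\wt(b_1)=\sum_{k>1}c_k\alpha_{i_k}^\vee$, so that
$e_1=-\langle\alpha_{i_1},\rho\rangle$. Thus
$\Psi=\theta\circ(\mathrm{id}\times\Psi')$, where $\Psi'$ is the map
attached to $b_1$ and $(i_2,\ldots,i_l)$. By induction, $\Psi'$ is an
open embedding into $Z'\cap S^+_\rho\cap S^-_\nu$. So $\Psi$ is an open
embedding into $Z^\circ$, which is open in the irreducible variety
$Z\cap S_\mu^+\cap S_\nu^-$.
\end{proof}

\section{MV cycles and LS galleries}
\label{se:Gal}
Section~\ref{ss:Stab} introduces the groups $U_a$ and proves the
commutation lemma. Section~\ref{ss:Gal} recalls the gallery model. As in
\cite{BaGa}, we use galleries of alcoves for every dominant $\lambda$.
For singular $\lambda$ this differs from the convention of \cite{GL}, so
we prove the two facts that we need about the model.
Section~\ref{ss:Comp} establishes \eqref{eq:Main} and deduces the
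comparison theorem.

\subsection{Stabilizers}
\label{ss:Stab}
Put $\Lambda_{\mathbb R}=\Lambda\otimes\mathbb R$. For $\beta\in\Phi_+$
and $n\in\mathbb Z$, the wall $H_{\beta,n}$ has equation
$\langle\beta,a\rangle=n$, and the corresponding reflection is
$s_{\beta,n}:a\mapsto s_\beta a+n\beta^\vee$. A point $a$ is
\emph{above} this wall if $\langle\beta,a\rangle>n$. For
$a\in\Lambda_{\mathbb R}$, let $U_a$ be the group generated by the
elements $x_\beta(f)$ with $\beta\in\Phi_+$ and
$\val(f)\geqslant\langle\beta,a\rangle$.

Fix a simple root $\alpha=\alpha_i$, and call $\langle\alpha,a\rangle$
the \emph{level} of $a$. Let $N_a\subseteq U_a$ be generated by those of
the above elements for which $\beta\neq\alpha$. For $m\in\mathbb Z$, put
$$X_m=x_i(t^m\OO),\qquad Y_m=y_i(t^{-m}\OO),\qquad
\sigma_m=t^{m\alpha^\vee}\,\overline{s_i}.$$
By \eqref{eq:Refl}, $\sigma_m\in X_mY_mX_m$. The group $T(\OO)$
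normalizes $U_a$, $N_a$, $X_m$ and $Y_m$. Since $s_\alpha$ permutes
$\Phi_+\setminus\{\alpha\}$, conjugating the generators gives
\begin{equation}
\label{eq:Conj}
t^\mu U_at^{-\mu}=U_{a+\mu},\qquad
\sigma_mN_a\sigma_m^{-1}=N_{s_{\alpha,m}a},\qquad
\sigma_mY_m\sigma_m^{-1}=X_m.
\end{equation}
If $\beta\in\Phi_+\setminus\{\alpha\}$, then every root
$j\beta\pm k\alpha$ with $j,k>0$ again lies in
$\Phi_+\setminus\{\alpha\}$. Chevalley's commutator formula thus shows
that
\begin{equation}
\label{eq:Norm}
X_m\text{ normalizes }N_a\text{ if }\langle\alpha,a\rangle\leqslant m,
\qquad
Y_m\text{ normalizes }N_a\text{ if }\langle\alpha,a\rangle\geqslant m.
\end{equation}
In particular $U_a=N_aX_h=X_hN_a$, where
$h=\lceil\langle\alpha,a\rangle\rceil$.

\begin{lemma}
\label{le:Commute}
If $\langle\alpha,a\rangle\geqslant m$ and $V\subseteq\GG$ is stable
under $T(\OO)$, then $\overline{Y_mU_aV}=\overline{U_aY_mV}$.
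\end{lemma}
\begin{proof}
Write $U_a=N_aX_h$, with $h\geqslant m$. As $Y_m$ normalizes $N_a$, it
suffices to show that $\overline{Y_mX_hV}=\overline{X_hY_mV}$. Let
$f\in t^h\OO$, $g\in t^{-m}\OO$ and $v\in V$. Then $fg\in\OO$, so
$1+zfg$ is a unit of $\OO$ for all $z\in\CC$ with at most one exception.
For these $z$, the identities \eqref{eq:Swap} give
$$x_i(zf)\,y_i(g)\,v\in Y_mX_hV,\qquad y_i(g)\,x_i(zf)\,v\in X_hY_mV.$$
Both points depend algebraically on $z$. They therefore lie in the
closures of these sets for every $z$, and in particular for $z=1$.
\end{proof}

\subsection{Galleries and their cells}
\label{ss:Gal}
Let $W^\aff$ be the group generated by the $s_{\beta,n}$, and let $A$ be
the alcove defined by $0<\langle\beta,a\rangle<1$ for all
$\beta\in\Phi_+$. Index the facets of $A$ by $I^\aff$. For each
$k\in I^\aff$, let $s_k$ be the reflection in the $k$-th facet and choose
a point $\phi_k$ in its relative interior. Let $\hat B\subseteq G(\OO)$
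be the preimage of $B^-$, let $\overline w\in N_G(T)(\KK)$ be a lift of
$w\in W^\aff$, and let $\hat P_k$ be the parahoric subgroup generated by
$\hat B$ and $\overline{s_k}$.

Fix a dominant coweight $\lambda$. Write
$\lambda=w_\lambda\lambda_\fund$, with $\lambda_\fund\in\overline A$ and
$w_\lambda\in W^\aff$ of minimal length, and choose a reduced
decomposition $w_\lambda=s_{k_1}\cdots s_{k_p}$. A \emph{combinatorial
gallery} is a sequence $\delta=(\delta_0,\ldots,\delta_p)$ with
$\delta_0\in W$ and $\delta_j\in\{1,s_{k_j}\}$ for $j\geqslant1$. Put
$v_j=\delta_0\cdots\delta_j$. The alcoves of $\delta$ are
$\Delta_j=v_jA$, its weight is $\nu=v_p\lambda_\fund$, and we represent
its small faces by the points
$$a_0=0,\qquad a_j=v_j\phi_{k_j}\quad(1\leqslant j\leqslant p),\qquad
a_{p+1}=\nu.$$
Both $a_j$ and $a_{j+1}$ lie in $\overline{\Delta_j}$, and for
$1\leqslant j\leqslant p$ the point $a_j$ lies on a single wall. The
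gallery $\gamma_\lambda=(1,s_{k_1},\ldots,s_{k_p})$ is a minimal gallery
from $A$ to $w_\lambda A$. The latter alcove is in the dominant chamber,
by the minimality of $w_\lambda$. Hence $\gamma_\lambda$ crosses each of
its walls from below to above.

The Bott-Samelson variety $\hat\Sigma(\gamma_\lambda)$ consists of the
sequences $(g_0\hat B,\ldots,g_p\hat B)$ with $g_0\in G(\OO)$ and
$g_{j-1}^{-1}g_j\in\hat P_{k_j}$. The map $\pi$ that sends such a sequence
to $g_p[t^{\lambda_\fund}]$ has image $\overline{\GG_\lambda}$. The cell
$C(\delta)$ is the set of sequences that retract onto $\delta$, that is,
for which one can take $g_j=u_j\overline{v_j}$ with $u_j\in U^+(\KK)$ for
all $j$. One sets $Z(\delta)=\overline{\pi(C(\delta))}$.

\begin{lemma}
\label{le:Cell}
We have $\pi(C(\delta))=U_{a_0}U_{a_1}\cdots U_{a_{p+1}}[t^\nu]$. This is
an irreducible subset of $S_\nu^+\cap\overline{\GG_\lambda}$.
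\end{lemma}
\begin{proof}
The intersection of $U^+(\KK)$ with the parahoric subgroup of a face is
$U_a$, for any point $a$ of that face \cite[(7.1.8) and (7.4.4)]{BT}.
The elements $g_j=u_j\overline{v_j}$ therefore define a point of
$\hat\Sigma(\gamma_\lambda)$ exactly when $u_0\in U_{a_0}$ and
$$u_{j-1}^{-1}u_j\in U^+(\KK)\cap
\overline{v_j}\,\hat P_{k_j}\,\overline{v_j}^{-1}=U_{a_j}
\qquad(1\leqslant j\leqslant p).$$
The image of this point is $u_p[t^\nu]$, and $U_{a_{p+1}}$ fixes
$[t^\nu]$. Irreducibility follows from the connectedness of the groups
$U_a$.
\end{proof}

The dimension $\dim\delta$ is the number of pairs $(j,H)$, where
$0\leqslant j\leqslant p$ and $H$ is a wall through $a_j$ with $\Delta_j$
above $H$. A \emph{fold} is an index $j$ with $\Delta_{j-1}=\Delta_j$; it
is \emph{positive} if $\Delta_j$ is above the wall through $a_j$. The
gallery is \emph{positively folded} if all its folds are positive. It is
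an \emph{LS gallery} if in addition the integer
$$d(\delta)=\dim\gamma_\lambda-\dim\delta-\height(\lambda-\nu)$$
vanishes. The LS galleries form the set $\Gamma^+_\LS(\gamma_\lambda)$.

To describe the root operators, fix $\alpha=\alpha_i$ and let $h_j$ be
the level of $a_j$. The indices $j$ with $h_j\in\mathbb Z$, among which
are $0$ and $p+1$, cut $\delta$ into \emph{segments}. If $j<k$ are
consecutive such indices, then the alcoves
$\Delta_j,\ldots,\Delta_{k-1}$ and the points $a_{j+1},\ldots,a_{k-1}$
lie strictly between two adjacent walls $H_{\alpha,n}$ and
$H_{\alpha,n+1}$. We call the segment a \emph{rise} if $h_k=h_j+1$ and a
\emph{fall} if $h_k=h_j-1$. If $h_k=h_j$, we call it a \emph{cap} when it
is above $H_{\alpha,h_j}$ and a \emph{dip} otherwise. To \emph{flip} the
segment is to reflect it in $H_{\alpha,h_j}$ and to translate the part of
$\delta$ that follows by $(h_j-h_k)\alpha^\vee$. The result is again a
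combinatorial gallery, since this amounts to changing $\delta_j$ and, if
$k\leqslant p$, also $\delta_k$. Flips exchange rises with falls and caps
with dips.

Let $m\leqslant0$ be the least integer among the $h_j$. If $m<0$, the
first segment that ends at level $m$ is a fall, and $e_\alpha\delta$ is
obtained by flipping it. If $m<\langle\alpha,\nu\rangle$, the last
segment that starts at level $m$ is a rise, and $f_\alpha\delta$ is
obtained by flipping it. In the other cases the operators are undefined,
which we express by giving them the value $0$. They change $\nu$ by
$\pm\alpha^\vee$ and $m$ by $\pm1$, and they undo each other. With
$\wt(\delta)=\nu$, $\varepsilon_i(\delta)=-m$ and
$\varphi_i(\delta)=\langle\alpha,\nu\rangle-m$, the combinatorial
galleries thus form a normal crystal.

\begin{lemma}[{compare \cite[Section~6]{GL}}]
\label{le:LS}
An LS gallery has no dip, for any simple root. The set
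$\Gamma^+_\LS(\gamma_\lambda)$ is stable under the root operators, and
each of its elements is taken to $\gamma_\lambda$ by a product of
operators~$e_\alpha$.
\end{lemma}
\begin{proof}
The reflections and translations used in a flip permute the walls
$H_{\beta,n}$ with $\beta\neq\alpha$ and respect their upper sides. So
only the walls $H_{\alpha,n}$ matter when we follow the dimension and the
signs of the folds. Their contribution to the dimension is the number of
rises and caps. A negative fold occurs on one of them exactly when a rise
or a dip is immediately followed by a fall or a dip. For a positively
folded $\delta$, we deduce the following.
\begin{enumerate}
\item\label{it:Dip}
Flipping a dip gives a positively folded gallery, raises the dimension by
$1$ and lowers $d$ by~$1$.
\item\label{it:Root}
If $\delta$ has no dip for $\alpha$, then $e_\alpha\delta$ and
$f_\alpha\delta$, when defined, are positively folded, of dimension
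$\dim\delta\pm1$, and have the same $d$ as $\delta$. Indeed, by the
minimality of $m$, the new rise of $e_\alpha\delta$ is not followed by a
fall, and the new fall of $f_\alpha\delta$ is not preceded by a rise.
\end{enumerate}

If $\Delta_0=A$, then $\delta=\gamma_\lambda$, because $\gamma_\lambda$
crosses its walls upwards and so a first fold would be negative. If
$\Delta_0\neq A$, then $\Delta_0$ is below $H_{\alpha,0}$ for some simple
root $\alpha$, and $\delta$ begins with a dip or a fall. We can then
raise the dimension, either by \ref{it:Dip} or by applying $e_\alpha$ as
in \ref{it:Root}. After finitely many such steps we reach
$\gamma_\lambda$, and $d(\delta)$ is the number of steps of the first
kind. Hence $d\geqslant0$ on positively folded galleries. By
\ref{it:Dip}, an LS gallery therefore has no dip, and the other
assertions follow.
\end{proof}

\subsection{The comparison theorem}
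\label{ss:Comp}
\begin{theorem}
\label{th:Comp}
For every dominant coweight $\lambda$, the map $\delta\mapsto Z(\delta)$
is an isomorphism of crystals from $\Gamma^+_\LS(\gamma_\lambda)$ onto
$\ZZ(\lambda)$.
\end{theorem}

The geometric part of the proof makes sense for any sequence
$\mathbf a=(a_0,\ldots,a_n)$ of points of $\Lambda_{\mathbb R}$ with
$a_n\in\Lambda$. For such a sequence, put
$$Z(\mathbf a)=\overline{U_{a_0}\cdots U_{a_n}[t^{a_n}]}.$$
This set is stable under $T(\OO)$ and $U_{a_0}$, and by \eqref{eq:Conj}
translating $\mathbf a$ by $\mu\in\Lambda$ multiplies it by $t^\mu$.
As before, $\alpha=\alpha_i$ is fixed and $h_l$ is the level of $a_l$.

\begin{lemma}
\label{le:Stable}
Let $m\in\mathbb Z$. If $h_l\geqslant m$ for all $l$, then $Z(\mathbf a)$
is stable under $Y_m$. If moreover $h_0=m$, then it is also stable under
$X_m$ and $\sigma_m$.
\end{lemma}
\begin{proof}
Lemma~\ref{le:Commute} moves $Y_m$ across all the factors $U_{a_l}$, and
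$Y_m$ fixes $[t^{a_n}]$ because $h_n\geqslant m$. If $h_0=m$, then
$X_m\subseteq U_{a_0}$. Finally $\sigma_m\in X_mY_mX_m$.
\end{proof}

\begin{proposition}
\label{pr:Raise}
Let $m\in\mathbb Z$ and $0\leqslant j<k\leqslant n$. Assume that
$h_j=m+1$, that $h_k=m$, and that
$$h_l\geqslant m+1\ \text{ for }l<j,\qquad
m<h_l<m+1\ \text{ for }j<l<k,\qquad
h_l\geqslant m\ \text{ for }l>k.$$
Put $s=s_{\alpha,m+1}$ and
$\mathbf a'=(a_0,\ldots,a_{j-1},\;sa_j,\ldots,sa_{k-1},\;
a_k+\alpha^\vee,\ldots,a_n+\alpha^\vee)$. Then
$$Z(\mathbf a')=\overline{Y_{m+1}Z(\mathbf a)}.$$
\end{proposition}
\begin{proof}
Lemma~\ref{le:Commute} moves $Y_{m+1}$ across
$U_{a_0},\ldots,U_{a_{j-1}}$, so we may assume that $j=0$. Put
$V=Z(a_k,\ldots,a_n)$ and $\sigma=\sigma_{m+1}=t^{\alpha^\vee}\sigma_m$.
By Lemma~\ref{le:Stable}, $V$ is stable under $X_m$ and $\sigma_m$. Thus
$$Z(a_k+\alpha^\vee,\ldots,a_n+\alpha^\vee)=t^{\alpha^\vee}V=\sigma V,$$
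and this set is stable under $X_{m+2}$.

For $l<k$ we have $U_{a_l}=N_{a_l}X_{m+1}$. The group $X_{m+1}$
normalizes these $N_{a_l}$ by \eqref{eq:Norm}, and it stabilizes $V$.
Hence
$$Z(\mathbf a)=\overline{N_{a_0}\cdots N_{a_{k-1}}V}.$$
Likewise $U_{sa_0}=X_{m+1}N_{sa_0}$, and $U_{sa_l}=N_{sa_l}X_{m+2}$ for
$0<l<k$. The group $X_{m+2}$ normalizes these $N_{sa_l}$ and stabilizes
$\sigma V$. With \eqref{eq:Conj}, we obtain
$$Z(\mathbf a')=\overline{X_{m+1}N_{sa_0}\cdots N_{sa_{k-1}}\,\sigma V}
=\overline{X_{m+1}\,\sigma Z(\mathbf a)}
=\sigma\,\overline{Y_{m+1}Z(\mathbf a)}.$$
The sequence $\mathbf a'$ starts at level $m+1$ and never goes lower, so
$\sigma^{-1}Z(\mathbf a')=Z(\mathbf a')$ by Lemma~\ref{le:Stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Comp}]
Let $\delta$ be an LS gallery of weight $\nu$, let $\alpha=\alpha_i$, and
put $m=-\varepsilon_i(\delta)$. By Lemma~\ref{le:Cell},
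$Z(\delta)=Z(a_0,\ldots,a_{p+1})$. Since $\delta$ has no dip, all its
levels are at least $m$, and $Z(\delta)$ is stable under $Y_m$ by
Lemma~\ref{le:Stable}. If $m<0$, then for the same reason the levels are
at least $m+1$ until the fall that $e_\alpha$ flips.
Proposition~\ref{pr:Raise} applies to this fall and gives
\eqref{eq:Main}:
\begin{equation}
\label{eq:Raise}
Z(e_\alpha\delta)=\overline{Y_{m+1}Z(\delta)}
=\overline{y_i(\CC\,t^{-m-1})\,Z(\delta)}.
\end{equation}

We first check that $Z(\delta)\in\ZZ(\lambda)_\nu$. The set
$Z(\gamma_\lambda)$ contains $U^+(\OO)[t^\lambda]$, so it equals
$\overline{\GG_\lambda}$, which has dimension
$\height(\lambda-w_0\lambda)$. By Lemma~\ref{le:LS}, one passes from
$\delta$ to $\gamma_\lambda$ with $\height(\lambda-\nu)$ raising
operators. By \eqref{eq:Raise}, each of them increases the dimension of
$Z$ by at most one. Therefore
$\dim Z(\delta)\geqslant\height(\nu-w_0\lambda)$. On the other hand,
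$Z(\delta)$ is the closure of an irreducible subset of
$S_\nu^+\cap\overline{\GG_\lambda}$. The dimension formula of
Section~\ref{ss:Grass}, applied to all dominant $\kappa\leqslant\lambda$,
now shows that it is the closure of a component of
$S_\nu^+\cap\GG_\lambda$.

Next we show that $Z$ commutes with the raising operators. If $m<0$,
then $Y_{m+1}\subseteq M_i(\OO)$. By \eqref{eq:Raise}, the sets
$M_i(\OO)Z(\delta)$ and $M_i(\OO)Z(e_\alpha\delta)$ have the same
closure, so $Z(e_\alpha\delta)=\tilde e_iZ(\delta)$ by \eqref{eq:DefBG}.
If $m=0$, then $Z(\delta)$ is stable under $T(\OO)$, $X_0$ and $Y_0$,
which generate $M_i(\OO)$. By \eqref{eq:DefBG}, a nonzero
$\tilde e_iZ(\delta)$ would be contained in $Z(\delta)$, although its
dimension is larger. Hence $\tilde e_iZ(\delta)=0$, just as
$e_\alpha\delta=0$.

The rest is formal. Both crystals are normal and $Z$ preserves weights.
So $Z$ preserves $\varepsilon_i$, hence $\varphi_i$, and it also commutes
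with the lowering operators. Its image contains $\overline{\GG_\lambda}$
and is stable under the $\tilde f_i$, so it is all of $\ZZ(\lambda)$.
Suppose finally that $Z(\delta)=Z(\delta')$, and choose a product $e$ of
raising operators with $e\delta=\gamma_\lambda$. Then $e\delta'$ is an LS
gallery of weight $\lambda$, so it equals $\gamma_\lambda$ by
Lemma~\ref{le:LS}. Raising operators are injective where they are
defined, and we conclude that $\delta=\delta'$.
\end{proof}

\end{document}
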